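\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}

\begin{document}

\title{A Short Proof of the Sum GDoF of the $K$-User Asymmetric Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The receivers of a wireless network rarely hear the transmitters equally well. For the $K$-user interference channel in which every link into Receiver~$k$ has gain of order $\sqrt{P^{\alpha_k}}$, with $0<\alpha_1\le\cdots\le\alpha_K\le1$, Chen proved that the sum generalized degrees of freedom (GDoF) are
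\[
\dsum=\frac{\sum_{k=1}^K\alpha_k+\alpha_K-\alpha_{K-1}}{2}
\]
for almost all channel coefficients. We give a short, self-contained proof of both directions. The converse is a telescoping sum with one inequality per user, in place of a family of geometrically weighted bounds. The achievability uses one digit expansion with randomly chosen place values. A union bound then replaces the Khintchine--Groshev theorem for monomials, and no successive decoding is needed. The proof applies to every channel whose coefficients are algebraically independent.
\end{abstract}

\section{Introduction}

Distance and obstacles leave some receivers of a wireless network with much weaker signals than others. The $K$-user asymmetric interference channel models this by giving Receiver~$k$ its own signal-to-noise ratio (SNR) $P^{\alpha_k}$.

When all $\alpha_k$ equal one, the channel has $K/2$ degrees of freedom. The upper bound is due to H{\o}st-Madsen and Nosratinia \cite{HN05}. It is attained by interference alignment, as shown by Cadambe and Jafar \cite{CJ08} for varying coefficients and by Motahari \emph{et al.} \cite{MGMK14} for almost all constant ones. For unequal exponents the appropriate measure is the generalized degrees of freedom (GDoF) of \cite{ETW08}, and Chen \cite{Chen19} determined the sum GDoF. We know of no other proof of his theorem. His converse establishes weighted bounds with weights $(2^J,\ldots,2,1,1)$ through a chain of lemmas, and then assembles $2^{\lceil\log(K/2)\rceil}$ of them. His achievability stacks $K$ sub-schemes, decodes them successively, and takes its minimum distances from the Khintchine--Groshev theorem for monomials, a deep result on Diophantine approximation on manifolds.

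This paper simplifies both halves. In the converse we follow one number $F_k$, the largest amount of information that any single user $j>k$ delivers at the SNR of Receiver~$k$. The average of two elementary bounds controls the rate of User~$k$ in terms of $F_{k-1}-F_k$, and the sum over $k$ telescopes. The underlying estimates are the two-user reduction of \cite{HN05,CJ08} and the comparison with a noisier observation used in \cite{Chen19}. What we add is the maximum $F_k$ and the averaging.

In the achievability, each input is a string of digits from an alphabet that does not depend on $P$, and User~$k$ sends as many digits as Receiver~$k$ can see. This allocation of power levels is Chen's, read digit by digit in the spirit of \cite{ADT11}. The alphabet is the usual one built from monomials \cite{CJ08,MGMK14}. The closest earlier schemes are those of Wu, Shamai and Verd\'u \cite{WSV15} and of Stotz and B\"olcskei \cite{SB16}, which use such digits with place values $r^i$ in the symmetric channel. They separate the received strings by Diophantine approximation and by Hochman's theorem on self-similar measures \cite{Hoc14}, respectively. We draw the place values independently at random, after which a union bound suffices. Randomness is used for a similar purpose in fractal geometry by Peres, Simon and Solomyak \cite{PSS06}. We turn distances into rates by the Ozarow--Wyner argument \cite{OW90}, as Dytso, Tuninetti and Devroye \cite{DTD16} do for two users.

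Sections~\ref{sec:system} and~\ref{sec:main} state the model and the theorem. Section~\ref{sec:converse} contains the converse, Section~\ref{sec:ach} the achievability, and Section~\ref{sec:conclusion} concludes. Three short lemmas are proved in the appendices. Beyond these we use only basic information inequalities and the random coding theorem. We write $\Hen$, $\hen$ and $\Imu$ for entropy, differential entropy and mutual information, all in bits, and $[a:b]$ for $\{a,a+1,\ldots,b\}$. Sums, differences and multiples of sets are taken elementwise.

\section{System model}\label{sec:system}

There are $K\ge2$ users. At time $t\in[1:n]$, Receiver~$k$ observes
\begin{equation}\label{eq:channel}
y_k(t)=\sqrt{P^{\alpha_k}}\sum_{j=1}^K h_{kj}x_j(t)+z_k(t),\qquad k\in[1:K],
\end{equation}
where $P>1$, the noise $z_k(t)\sim\mathcal N(0,1)$ is white and independent of the inputs, and
\[
0<\alpha_1\le\alpha_2\le\cdots\le\alpha_K\le1 .
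\]
We put $\alpha_0\triangleq0$. Each real input has average power at most one. It does not matter whether this is imposed per symbol or per block: the converse uses only the block average, and the scheme has $|x_j(t)|\le1$.

The coefficients $h_{kj}$ are nonzero real constants known to all nodes, drawn independently from a continuous distribution. Call the channel \emph{generic} if its $K^2$ coefficients are algebraically independent over $\mathbb Q$, that is, if distinct monomials in them are linearly independent over $\mathbb Q$. Almost every channel is generic. Indeed, when the coefficients are drawn one at a time, only countably many values of the next one are algebraic over the field generated by the earlier ones.

Transmitter~$k$ encodes a message $w_k$, uniform on $[1:2^{nR_k}]$ and independent of the other messages, for Receiver~$k$. The rates $(R_1,\ldots,R_K)$ are achievable if all $K$ error probabilities can be made to vanish as $n\to\infty$. A tuple $(d_1,\ldots,d_K)$ lies in the GDoF region if there are achievable rates $(R_1(P),\ldots,R_K(P))$ with $R_k(P)/(\frac12\log P)\to d_k$ for every $k$ as $P\to\infty$. The sum GDoF $\dsum$ is the maximum of $d_1+\cdots+d_K$ over this region.

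\section{Main result}\label{sec:main}

We prove Chen's theorem \cite[Theorem~1]{Chen19} with an explicit description of a full-measure set on which it holds.

\begin{theorem}\label{thm:main}
For every generic channel, and hence for almost all channel coefficients,
\begin{equation}\label{eq:main}
\dsum=\frac{\sum_{k=1}^K\alpha_k+\alpha_K-\alpha_{K-1}}{2}=\alpha_K+\frac12\sum_{k=1}^{K-2}\alpha_k .
\end{equation}
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:converse} in Section~\ref{sec:converse}. Section~\ref{sec:ach} shows that the GDoF region contains
\begin{equation}\label{eq:dstar}
(d_1^\star,\ldots,d_K^\star)\triangleq\Bigl(\frac{\alpha_1}{2},\ldots,\frac{\alpha_{K-1}}{2},\ \alpha_K-\frac{\alpha_{K-1}}{2}\Bigr),
\end{equation}
whose entries add up to \eqref{eq:main}.
\end{proof}

\begin{remark}
The converse needs only that the coefficients are nonzero.
\end{remark}

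\begin{remark}
Taking all $\alpha_k=1$ gives an elementary proof of the $K/2$ theorem of \cite{MGMK14}. An explicit independence condition for that case was first given by Stotz and B\"olcskei \cite{SB16}.
\end{remark}

\section{Converse}\label{sec:converse}

Fix $P$ and a code of length $n$, with inputs $\xx_k$, outputs $\yy_k$ and noises $\zz_k$ in $\mathbb R^n$. For $a\ge0$ and a random vector $\uu\in\mathbb R^n$ of finite power, define
\[
G_a(\uu)\triangleq\frac{\Imu(\uu;\sqrt{P^a}\,\uu+\zz)}{\frac n2\log P},
\]
where $\zz$ is a standard Gaussian vector independent of $\uu$. Let
\[
r_k\triangleq\frac{\Imu(\xx_k;\yy_k)}{\frac n2\log P}\quad(k\in[1:K]),\qquad
F_k\triangleq\max_{j>k}G_{\alpha_k}(\xx_j)\quad(k\in[0:K-1]).
\]
The notation $X\lesssim Y$ means $X\le Y+C/\log P$, where $C$ depends only on $K$ and the channel coefficients.

\begin{lemma}\label{lm:step}
We have $F_0\lesssim0$, and
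\begin{align}
r_k&\lesssim F_{k-1}-F_k+\alpha_k-\tfrac12\alpha_{k-1},\qquad k\in[1:K-1],\label{eq:step}\\
r_K&\lesssim F_{K-1}+\alpha_K-\alpha_{K-1}.\label{eq:last}
\end{align}
\end{lemma}

\begin{corollary}\label{cor:converse}
The sum GDoF is at most $\alpha_K+\frac12\sum_{k=1}^{K-2}\alpha_k$.
\end{corollary}
\begin{proof}
Add the inequalities of Lemma~\ref{lm:step}. The $F_k$ cancel, leaving
\[
\sum_{k=1}^Kr_k\lesssim\sum_{k=1}^{K-1}\bigl(\alpha_k-\tfrac12\alpha_{k-1}\bigr)+\alpha_K-\alpha_{K-1}
=\alpha_K+\frac12\sum_{k=1}^{K-2}\alpha_k .
\]
If the error probabilities are at most $\epsilon$, Fano's inequality gives $(1-\epsilon)R_k\le\frac{r_k}{2}\log P+\frac1n$. Let $n\to\infty$ and $\epsilon\to0$, and then let $P\to\infty$.
\end{proof}

The proof of Lemma~\ref{lm:step} uses three standard properties of the Gaussian channel.

\begin{lemma}\label{lm:basic}
Let $\uu,\vv,\zz$ be independent, with $\uu,\vv$ of finite power and $\zz$ standard Gaussian. For $a\ge b\ge0$ and $g\in\mathbb R$,
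\begin{align}
G_a(\uu)&\le a+\frac{\log(1+\E\|\uu\|^2/n)}{\log P},\label{eq:power}\\
G_a(g\uu)&\le G_b(\uu)+a-b+\frac{\log(1+g^2)}{\log P},\label{eq:scale}\\
\frac{\Imu(\uu;\sqrt{P^a}(\uu+\vv)+\zz)}{\frac n2\log P}&=G_a(\uu+\vv)-G_a(\vv)\le G_a(\uu).\label{eq:add}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:step}]
The bound $F_0\lesssim0$ is \eqref{eq:power} with $a=0$. Data processing and \eqref{eq:scale} give
\[
r_K\le G_{\alpha_K}(h_{KK}\xx_K)\lesssim G_{\alpha_{K-1}}(\xx_K)+\alpha_K-\alpha_{K-1},
\]
which is \eqref{eq:last}.

Now let $k\in[1:K-1]$. Choose $j>k$ attaining the maximum in $F_k$, and put $\uu=h_{kk}\xx_k+h_{kj}\xx_j$. The output $\yy_k$ is $\sqrt{P^{\alpha_k}}\uu+\zz_k$ plus a vector independent of $(\xx_k,\xx_j,\zz_k)$. By data processing and the identity in \eqref{eq:add},
\[
r_k\le G_{\alpha_k}(\uu)-G_{\alpha_k}(h_{kj}\xx_j).
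\]
Also $F_k\lesssim G_{\alpha_k}(h_{kj}\xx_j)$, by \eqref{eq:scale} with $a=b$ and $g=1/h_{kj}$. Hence
\begin{equation}\label{eq:pair}
r_k+F_k\lesssim G_{\alpha_k}(\uu).
\end{equation}
We bound the right side in two ways. By \eqref{eq:power},
\begin{equation}\label{eq:first}
G_{\alpha_k}(\uu)\lesssim\alpha_k .
\end{equation}
By \eqref{eq:add} and \eqref{eq:scale}, and because both $k$ and $j$ exceed $k-1$,
\begin{align}
G_{\alpha_k}(\uu)&\lesssim\alpha_k-\alpha_{k-1}+G_{\alpha_{k-1}}(\uu)\notag\\
&\le\alpha_k-\alpha_{k-1}+G_{\alpha_{k-1}}(h_{kk}\xx_k)+G_{\alpha_{k-1}}(h_{kj}\xx_j)\notag\\
&\lesssim\alpha_k-\alpha_{k-1}+2F_{k-1}.\label{eq:second}
\end{align}
Substituting the average of \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:pair} gives \eqref{eq:step}.
\end{proof}

\section{Achievability}\label{sec:ach}

Let the channel be generic. We use the random coding theorem with interference treated as noise \cite[Ch.~6]{EK11}: if $x_1,\ldots,x_K$ are independent random variables with finitely many values in $[-1,1]$, and $y_1,\ldots,y_K$ are the outputs of one use of \eqref{eq:channel}, then all rates $R_k<\Imu(x_k;y_k)$ are simultaneously achievable. So it is enough to design inputs for a single channel use.

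The next lemma says that any $B$ real digits can be given place values under which digit strings are almost as well separated as ordinary base-$B$ expansions.

\begin{lemma}\label{lm:weights}
Let $B\ge2$, and let $\Uc\subset\mathbb R$ have at most $B$ elements, not all zero. There are a constant $c>0$ and numbers $\tau_i\in[0,B^{-i}]$, $i\ge1$, such that
\begin{equation}\label{eq:sep}
\Bigl|\sum_{i=1}^L\tau_iu_i\Bigr|\ge c\,L^{-3}B^{-L}
\end{equation}
for every $L\ge1$ and every nonzero vector $(u_1,\ldots,u_L)\in\Uc^L$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:weights}.
\end{proof}

\subsection{Digit-wise interference alignment}

Let $N=K(K-1)$. For positive integers $m$ and $Q$, let $\Omega(m,Q)$ consist of all linear combinations, with coefficients in $[-Q:Q]$, of the $m^N$ monomials
\[
\prod_{i\ne j}h_{ij}^{\beta_{ij}},\qquad\beta_{ij}\in[0:m-1].
\]
Since the channel is generic, $|\Omega(m,Q)|=(2Q+1)^{m^N}$. Fix $m$ and set
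\[
\Ac\triangleq\Omega(m,m),\qquad\Ic\triangleq\Omega(m+1,Km),\qquad\Sc_k\triangleq h_{kk}\Ac+\Ic .
\]
Note that $0\in\Ac\subset\Ic$. These sets have two properties.
\begin{itemize}
\item \emph{Alignment:} $\sum_{j\ne k}h_{kj}\Ac\subset\Ic$, because multiplication by $h_{kj}$ raises one exponent by one.
\item \emph{Separability:} for $a\in\Ac$ and $u\in\Ic$, the number $h_{kk}a+u$ determines $(a,u)$. This follows from genericity, because $h_{kk}$ occurs in none of the monomials above.
\end{itemize}
Let $\Uc\triangleq\bigcup_k(\Sc_k-\Sc_k)$. Both $\Ac-\Ac$ and $\Ic-\Ic$ lie in $\Omega(m+1,2Km)$, so
\[
|\Uc|\le B\triangleq K(4Km+1)^{2(m+1)^N}.
\]
Thus $B$ is about $|\Ac|^2$, in the sense that
\begin{equation}\label{eq:rho}
\rho_m\triangleq\frac{2\log|\Ac|}{\log B}
=\frac{2m^N\log(2m+1)}{\log K+2(m+1)^N\log(4Km+1)}\longrightarrow1\quad\text{as }m\to\infty .
\end{equation}
Take $c$ and $\tau_1,\tau_2,\ldots$ from Lemma~\ref{lm:weights} for this $\Uc$ and $B$. Nothing chosen so far depends on $P$.

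Define the integers $L_1\le\cdots\le L_K$ by
\begin{equation}\label{eq:L}
B^{L_k}\le\sqrt{P^{\alpha_k}}<B^{L_k+1},
\end{equation}
and assume $P$ is large enough that $L_1\ge1$. User~$k$ has digits $\bb_k=(b_{k,1},\ldots,b_{k,L_k})$, and we put $b_{k,i}=0$ for $i>L_k$. All digits of all users are independent. Those in positions $i\le L_{K-1}$ are uniform on $\Ac$. The positions $L_{K-1}<i\le L_K$ are used by User~$K$ alone, and there the digits are uniform on
\[
\Ac'\triangleq\Ac+h_{KK}^{-1}\Ac .
\]
Separability gives $|\Ac'|=|\Ac|^2$. With $\gamma\triangleq1/\max_{b\in\Ac'}|b|$, the inputs are
\begin{equation}\label{eq:input}
x_k=\gamma\sum_{i=1}^{L_k}\tau_ib_{k,i}.
\end{equation}
Since $\Ac\subset\Ac'$, we have $|x_k|\le\sum_{i\ge1}B^{-i}\le1$.

\subsection{Achievable rates}

All users share the same place values, so the channel acts on each position separately. Writing $v_{k,i}\triangleq\sum_jh_{kj}b_{j,i}$, we have
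\[
y_k=\underbrace{\gamma\sqrt{P^{\alpha_k}}\sum_{i\le L_k}\tau_iv_{k,i}}_{\triangleq\,s_k}
\;+\;\gamma\sqrt{P^{\alpha_k}}\sum_{i>L_k}\tau_iv_{k,i}\;+\;z_k .
\]

First, for $i\le L_k$, the received digit $v_{k,i}$ lies in $\Sc_k$ and determines $b_{k,i}$. If $i\le L_{K-1}$, this is alignment and separability. Otherwise $k=K$ and $v_{K,i}=h_{KK}b_{K,i}\in h_{KK}\Ac+\Ac\subset\Sc_K$.

Second, two distinct strings in $\Sc_k^{L_k}$ differ by a nonzero vector in $\Uc^{L_k}$. By \eqref{eq:sep} and \eqref{eq:L}, they give values of $s_k$ that are at least
\[
\delta_k\triangleq\gamma c\,L_k^{-3}
\]
apart. In particular $s_k$ determines $(v_{k,i})_{i\le L_k}$, and hence $\bb_k$.

Third, the positions $i>L_k$ are at the noise level. We have $\gamma|v_{k,i}|\le\sum_j|h_{kj}|$ and $\sum_{i>L_k}\tau_i\le B^{-L_k}$, so \eqref{eq:L} gives
\[
\E(y_k-s_k)^2\le\sigma_k^2\triangleq1+B^2\Bigl(\sum_j|h_{kj}|\Bigr)^2,
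\]
which does not depend on $P$.

By Lemma~\ref{lm:OW} below, with $m$ fixed and $P\to\infty$,
\[
\Hen(\bb_k\mid y_k)\le\Hen(s_k\mid y_k)\le\frac12\log\Bigl(2\pi e\Bigl(\frac{\sigma_k^2}{\delta_k^2}+\frac1{12}\Bigr)\Bigr)=O(\log\log P),
\]
because $L_k=O(\log P)$. On the other hand,
\[
\Hen(\bb_k)=L_k\log|\Ac|\quad(k<K),\qquad\Hen(\bb_K)=(2L_K-L_{K-1})\log|\Ac| .
\]
By \eqref{eq:rho} and \eqref{eq:L}, $L_k\log|\Ac|=\rho_m\frac{\alpha_k}{2}\cdot\frac12\log P+O(1)$. Therefore, with $d_k^\star$ as in \eqref{eq:dstar},
\begin{equation}\label{eq:rate}
\Imu(x_k;y_k)\ge\Imu(\bb_k;y_k)=\rho_md_k^\star\cdot\tfrac12\log P-O(\log\log P),\qquad k\in[1:K].
\end{equation}

Finally, let $m$ grow slowly with $P$. By \eqref{eq:rate}, there are $P_1<P_2<\cdots$ tending to infinity such that the rates $\max\{\rho_m-\frac1m,0\}\,d_k^\star\cdot\frac12\log P$ are achievable whenever $P\ge P_m$. Use these rates for $P_m\le P<P_{m+1}$. Since $\rho_m\to1$, the tuple \eqref{eq:dstar} lies in the GDoF region. This proves the lower bound in Theorem~\ref{thm:main}.

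The lemma used above is the Ozarow--Wyner bound \cite{OW90,DTD16}, in a form that allows $y-s$ to depend on $s$.

\begin{lemma}\label{lm:OW}
Let $s$ take finitely many real values, any two at least $\delta>0$ apart, and let $y$ be a real random variable with $\E(y-s)^2\le\sigma^2$. Then
\[
\Hen(s\mid y)\le\frac12\log\Bigl(2\pi e\Bigl(\frac{\sigma^2}{\delta^2}+\frac1{12}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:OW}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved Chen's formula for the sum GDoF of the $K$-user asymmetric interference channel by elementary means. Following the most informative remaining user makes the converse telescope. In the achievability, the alphabet stays fixed while the number of digits grows with $P$. The smallest gap between received digits is then a constant, and no Diophantine estimate of it is required.

\appendices

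\section{Proof of Lemma~\ref{lm:basic}}\label{app:basic}

Let $p=\E\|\uu\|^2/n$. Gaussian vectors maximize entropy for a given power, so $\Imu(\uu;\sqrt{P^a}\uu+\zz)\le\frac n2\log(1+P^ap)$. Since $1+P^ap\le P^a(1+p)$, this gives \eqref{eq:power}.

For \eqref{eq:scale}, let $\yy=g\sqrt{P^a}\uu+\zz$ and $\yy'=\sqrt{P^b}\uu+\zz'$, where $\zz'$ is an independent copy of $\zz$. With $\lambda=g\sqrt{P^{a-b}}$ we have $\yy-\lambda\yy'=\zz-\lambda\zz'$. Hence
\begin{align*}
\Imu(\uu;\yy)-\Imu(\uu;\yy')&\le\Imu(\uu;\yy\mid\yy')=\hen(\yy\mid\yy')-\hen(\zz)\\
&\le\hen(\zz-\lambda\zz')-\hen(\zz)=\tfrac n2\log(1+\lambda^2),
\end{align*}
and $1+\lambda^2\le P^{a-b}(1+g^2)$.

The mutual information in \eqref{eq:add} equals $\hen(\sqrt{P^a}(\uu+\vv)+\zz)-\hen(\sqrt{P^a}\vv+\zz)$. Subtracting $\hen(\zz)$ from both terms gives the identity. The inequality is data processing, since $\vv$ is independent of $(\uu,\zz)$. \hfill$\square$

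\section{Proof of Lemma~\ref{lm:weights}}\label{app:weights}

Let $\Delta$ be the smallest magnitude of a nonzero element of $\Uc$, and put $c=\Delta/(4B)$. Draw the $\tau_i$ independently, with $\tau_i$ uniform on $[0,B^{-i}]$.

Consider a vector in $\Uc^L$ whose first nonzero entry is $u_\ell$. Given all $\tau_i$ with $i\ne\ell$, the sum $\sum_i\tau_iu_i$ is uniform on an interval of length at least $\Delta B^{-\ell}$. So this vector violates \eqref{eq:sep} with probability at most $2cL^{-3}B^{\ell-L}/\Delta$. There are at most $B^{L-\ell+1}$ such vectors. The probability that \eqref{eq:sep} is violated at all is therefore at most
\[
\sum_{L\ge1}\sum_{\ell=1}^L\frac{2cB}{\Delta L^3}=\frac12\sum_{L\ge1}\frac1{L^2}=\frac{\pi^2}{12}<1,
\]
so a suitable sequence exists. \hfill$\square$

\section{Proof of Lemma~\ref{lm:OW}}\label{app:OW}

Let $u$ be uniform on $(-\delta/2,\delta/2)$ and independent of $(s,y)$. The open intervals of length $\delta$ centered at the values of $s$ are disjoint. Thus
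\[
\Hen(s\mid y)+\log\delta=\hen(s+u\mid y)\le\hen(s-y+u)\le\frac12\log\Bigl(2\pi e\Bigl(\sigma^2+\frac{\delta^2}{12}\Bigr)\Bigr).
\]
Subtracting $\log\delta$ gives the claim. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{HN05}
A.~H{\o}st-Madsen and A.~Nosratinia, ``The multiplexing gain of wireless networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005, pp.~2065--2069.

\bibitem{CJ08}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{MGMK14}
A.~S. Motahari, S.~Oveis Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{ETW08}
R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

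\bibitem{Chen19}
J.~Chen, ``Multi-layer interference alignment and GDoF of the $K$-user asymmetric interference channel,'' arXiv:1910.12997, 2019.

\bibitem{ADT11}
A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.

\bibitem{WSV15}
Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

\bibitem{SB16}
D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016. See also arXiv:1404.7374 and arXiv:1506.01866.

\bibitem{Hoc14}
M.~Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, vol.~180, no.~2, 2014.

\bibitem{PSS06}
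Y.~Peres, K.~Simon, and B.~Solomyak, ``Absolute continuity for random iterated function systems with overlaps,'' \emph{J. London Math. Soc.}, vol.~74, pp.~739--756, 2006.

\bibitem{OW90}
L.~H. Ozarow and A.~D. Wyner, ``On the capacity of the Gaussian channel with a finite number of input levels,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~6, 1990.

\bibitem{DTD16}
A.~Dytso, D.~Tuninetti, and N.~Devroye, ``Interference as noise: Friend or foe?'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{EK11}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
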